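\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Exact Reflection and Total Transmission of Scalar Waves for the Near-Nariai Black Hole in 5D Schwarzschild-de Sitter Black String Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massless scalar field in the 5D Schwarzschild-de Sitter black string space splits into massive modes, which scatter off the barrier between the two horizons. We study their reflection and transmission coefficients $(R,T)$ using the true potential. Near the Nariai limit we express them through a convergent series and give the first correction to the P\"oschl-Teller formula in closed form. In an explicit range of low frequencies we prove that $R$ increases strictly along the whole tower of modes. For heavy modes at high frequency we prove, with an error estimate, that the reflected wave is a sum of two interfering terms. As a result, for every nonextremal Schwarzschild-de Sitter black hole and every angular momentum, $R$ vanishes exactly at an infinite sequence of real frequencies and masses, and the ordering of the modes breaks down.
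\end{abstract}

\maketitle

\section{Introduction}

Hawking radiation \cite{Hawking} has to cross a potential barrier before it can be observed, so its spectrum depends on the reflection and transmission coefficients $R$ and $T$ of that barrier (see \cite{KZ} for a review). In Schwarzschild-de Sitter (SdS) space the barrier lies between two horizons, which approach each other in the Nariai limit. Brevik and Simonsen \cite{Brevik} estimated the coefficients in this space with a square barrier.

The SdS solution can be embedded in a Ricci-flat 5D black string \cite{Mashhoon}. With two branes, a massless 5D scalar gives a tower of modes $n=1,2,\ldots$ \cite{Liu06}. Liu, Liu, Wang and Ping \cite{Liu07} applied the square barrier to these modes near the Nariai limit. For one frequency and one angular momentum they found $R_0<R_1<R_2<R_3$, all of order $10^{-7}$, where $R_0$ is the massless 4D value.

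Better tools exist in several regimes. At leading order in the Nariai limit the barrier has the solvable P\"oschl-Teller form \cite{Cardoso}, also for massive fields \cite{Law,Shi}. Castro et al. \cite{Castro} and Carneiro da Cunha and Novaes \cite{Cunha} expressed scattering coefficients through monodromies. When the radial equation is of Heun type, exact scattering solutions \cite{Motohashi} and near-Nariai expansions of quasinormal frequencies \cite{Novaes,Furugori} are known. The equation for a general mass has one more singular point.

At high frequency, reflection from a smooth barrier is governed by a complex turning point \cite{Pokrovskii}. For massless fields on the Schwarzschild black hole it is governed by the curvature singularity. Basha, Itzhaki and Liram \cite{Basha} derived the exponent. Chakravarty and Jain \cite{Chakravarty} recently found the prefactor $-2i$ and its corrections by matched asymptotics, which they checked numerically. The matching uses Bessel functions at $r=0$, as in earlier work at large imaginary frequency \cite{Motl,Harmark}. Total transmission has been studied for black holes at complex frequencies \cite{TTM}, and for horizonless objects with a cavity at real frequencies \cite{Rosato}. We know of no earlier demonstration that it occurs at a real nonzero frequency for the SdS barrier.

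In this paper we obtain three results for the true potential. The first is a convergent expansion of $R$ and $T$ about the Nariai point, Eqs.~(\ref{RT}) and (\ref{Nexp}). The second is a proof of the ordering $R_0<R_1<R_2<\cdots$ for all modes in the frequency range (\ref{range}). The third, and main, result is the high-frequency formula (\ref{main}), in which the singularity and a complex turning point both contribute. It implies that $R$ has infinitely many exact real zeros, located by Eq.~(\ref{zeros}), and that the ordering fails for heavy modes.

Section II recalls the model. Section III sets up the boundary value problem and expands its solution at the Nariai point. Section IV treats the ordering, the high-frequency amplitude and total transmission. Section V collects the conclusions.

We use units with $\hbar=c=G=1$ and set the black hole mass to $M=1$. A prime denotes $d/dr$, and the frequency $\omega$ is positive.

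\section{The Scalar Field in the 5D Black String Space}

With $H=\sqrt{\Lambda/3}$ and $0<\Lambda<1/9$, the metric is \cite{Mashhoon,Liu07}
\begin{equation}
dS^2=e^{2Hy}\left[f\,dt^2-\frac{dr^2}{f}-r^2(d\theta^2+\sin^2\theta\, d\phi^2)-dy^2\right],\qquad f=1-\frac2r-H^2r^2 ,
\end{equation}
and the branes are at $y=0$ and $y=y_1$. We write $\Phi=e^{-i\omega t}r^{-1}\Psi(r)L(y)Y_{lm}$. Then $\square\Phi=0$ gives $L_{yy}+3HL_y+\Omega L=0$ and
\begin{equation}\label{radial}
-\Psi_{xx}+V\Psi=\omega^2\Psi,\qquad V=f\left(\frac{f'}{r}+\frac{\lambda}{r^2}+\Omega\right),\qquad dx=\frac{dr}{f},
\end{equation}
where $\lambda=l(l+1)$. The standing waves between the branes have \cite{Liu06,Liu07}
\begin{equation}\label{tower}
\Omega_n=\frac{n^2\pi^2}{y_1^2}+\frac34\Lambda,\qquad n=1,2,\ldots
\end{equation}
We put $\Omega_0=0$ for the massless 4D field and write $R_n$ for the value of $R$ at $\Omega_n$. Equation (\ref{radial}) also describes a 4D scalar of squared mass $\Omega$, so our results apply to that field too.

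The zeros of $f$ are the horizons $r_e<r_c$ and the negative root $r_o=-r_e-r_c$. Let
\begin{equation}
\kappa_j=\tfrac12|f'(r_j)|,\qquad h_j=\frac{\pi}{2\kappa_j},\qquad j=e,c,o .
\end{equation}
The residues of $1/f$ at these points are $h_e/\pi$, $-h_c/\pi$ and $h_o/\pi$. They sum to zero, so $h_c-h_e=h_o$. We take $x$ real on $(r_e,r_c)$. Unless a loop is specified, $x$ and all solutions are continued through the upper half of the $r$ plane, where Eq.~(\ref{radial}) has no singular point.

The distance from the Nariai limit is measured by $\eta=1-9\Lambda$. The value $\Lambda=0.11$ used in \cite{Liu07} is $\eta=0.01$. With $\zeta=r-3$ we have
\begin{equation}\label{g}
f=-\zeta^2g,\qquad g=\frac1{27}\left(1+\frac6r-\frac{\eta r^2}{\zeta^2}\right).
\end{equation}
Let $C$ be the circle $\zeta=e^{i\vartheta}$. On $C$ the values of $1/r$ fill the circle with center $3/8$ and radius $1/8$. Hence, on $C$,
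\begin{equation}\label{circle}
{\rm Re}\,g\ge\frac{5/2-16|\eta|}{27},\qquad \left|{\rm Im}\,\frac1r\right|\le\frac18,\qquad {\rm Re}\,\frac1{r^2}\ge\frac1{16}.
\end{equation}
In particular $f\neq0$ on $C$ for all complex $\eta$ with $|\eta|<1/7$. For these $\eta$ the circle encloses exactly the two zeros of $f$ that merge at $\eta=0$.

\section{The Near-Nariai Boundary Value Problem}

\subsection{The horizon solutions}

Let $e_\pm$ be the Frobenius solutions of Eq.~(\ref{radial}) that equal $e^{\pm i\omega x}$ times a function holomorphic at $r_e$ with value one there. Define $c_\pm$ in the same way at $r_c$. These solutions are entire in $\Omega$. A wave sent from the black hole toward the cosmological horizon is
\begin{equation}\label{ab}
c_+=\alpha e_++\beta e_-,\qquad R=\frac{|\beta|^2}{|\alpha|^2},\qquad T=\frac1{|\alpha|^2}.
\end{equation}
The Wronskian $W(u,v)=uv_x-u_xv$ is constant, and $W(e_+,e_-)=W(c_+,c_-)=-2i\omega$. For real $\Omega$ we have $c_-=\bar\beta e_++\bar\alpha e_-$, so $|\alpha|^2-|\beta|^2=1$.

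\subsection{The monodromy around both horizons}

We follow the monodromy method of \cite{Castro,Cunha}. A counterclockwise turn around $r_e$ multiplies $e_\pm$ by $e^{\mp2\omega h_e}$, and one around $r_c$ multiplies $c_\pm$ by $e^{\pm2\omega h_c}$. For $0<\eta<1/7$ the monodromy $\mathcal M$ around $C$ is conjugate to the product of these two maps. Equation (\ref{ab}) gives
\begin{align}
{\rm tr}\,\mathcal M&=2|\alpha|^2\cosh2\omega(h_c-h_e)-2|\beta|^2\cosh2\omega(h_c+h_e)\nonumber\\
&=2\cosh2\omega h_o-4|\beta|^2\sinh2\omega h_e\,\sinh2\omega h_c .
\end{align}
Therefore, with no approximation,
\begin{equation}\label{RT}
R=1-T=\frac{N}{N+\sinh(\pi\omega/\kappa_e)\sinh(\pi\omega/\kappa_c)},\qquad
N=\frac12\cosh\frac{\pi\omega}{\kappa_o}-\frac14\,{\rm tr}\,\mathcal M .
\end{equation}

The circle $C$ stays away from the horizons as they merge. On $C$ the coefficients of Eq.~(\ref{radial}), written in $r$, are holomorphic in $\eta$ and polynomial in $\omega^2$, $\lambda$ and $\Omega$. Also $\pi/\kappa_o=i\oint_Cdr/f$. Thus \emph{$N$ is holomorphic for $|\eta|<1/7$ and entire in $\omega^2$, $\lambda$ and $\Omega$.} Its double Taylor series in $\eta$ and $\omega^2$ converges for these $\eta$ at every frequency.

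Equation (\ref{RT}) already tests the square barrier. The table of \cite{Liu07} uses $\Lambda=0.11$, $\omega=l=1$, $y_1=10^{3/2}$ and $n\le3$, so that $\Omega<0.172$. On $C$ we then have $|f|>0.0866$ and $|V/f|\le\frac14+2H^2+\frac12+\Omega<1$. The matrix of the first-order system for $(\Psi,\Psi_x)$ has norm at most $1+|V|$, and Gronwall's inequality gives
\begin{equation}
|{\rm tr}\,\mathcal M|\le2\exp\left[2\pi\left(\frac1{0.0866}+1\right)\right]<2e^{79}.
\end{equation}
The radii $r_e=2.8391$ and $r_c=3.1878$ give $\kappa_c<\kappa_e<0.02$ and $\kappa_o\approx0.2485$. Hence $N<e^{79}$, while the product of hyperbolic sines exceeds $e^{312}$. The true coefficients for that table therefore satisfy
\begin{equation}\label{tiny}
R_n<10^{-100},\qquad n=0,1,2,3 .
\end{equation}
The values of order $10^{-7}$ are produced by the edges of the square barrier.

\subsection{The expansion at the Nariai point}

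The function $\varphi=\Psi/r$ obeys $(A\varphi')'+B\varphi=0$, where
\begin{equation}
A=A_0-\frac{\eta r^4}{27},\qquad B=B_0+\frac{\omega^2r^4}{A},\qquad
A_0=\zeta^2+\frac49\zeta^3+\frac{\zeta^4}{27},\qquad B_0=q+6\Omega\zeta+\Omega\zeta^2 ,
\end{equation}
and $q=\lambda+9\Omega$. Put $\sigma=\sqrt{q-1/4}$ and suppose first that $2i\sigma$ is not an integer. At $\eta=\omega=0$ there are Frobenius solutions $\varphi_\pm=\zeta^{-1/2\pm i\sigma}[1+O(\zeta)]$, convergent for $|\zeta|<3$. So ${\rm tr}\,\mathcal M=-2\cosh2\pi\sigma$ there.

Variation of constants in the basis $\varphi_\pm$ shows that the first-order change of ${\rm tr}\,\mathcal M$ is a fixed multiple of
\begin{equation}\label{dq}
\delta q={\rm Res}_{\zeta=0}\left(\delta B\,\varphi_+\varphi_--\delta A\,\varphi_+'\varphi_-'\right).
\end{equation}
A constant $\delta B$ simply shifts $q$ by $\delta q$. The multiple is therefore $\partial_q(-2\cosh2\pi\sigma)$.

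To evaluate (\ref{dq}) we use the product $v=\varphi_+\varphi_-=\zeta^{-1}+v_0+v_1\zeta+\cdots$, which satisfies
\begin{equation}
\big(A_0(A_0v')'\big)'+4A_0B_0v'+2(A_0B_0)'v=0,\qquad A_0\varphi_+'\varphi_-'=\tfrac12(A_0v')'+B_0v .
\end{equation}
The terms of order $\zeta$ and $\zeta^2$ in the first equation give
\begin{equation}
v_0=\frac{2-2q-27\Omega}{9q},\qquad v_1=\frac{11-2q-198\Omega-18(2q+27\Omega)v_0}{27(4q+3)} .
\end{equation}
Since $r^4/A_0=81\zeta^{-2}+72\zeta^{-1}+19+O(\zeta)$, we find $\delta q=a\eta+b\omega^2$ with
\begin{equation}
b=19+72v_0+81v_1,\qquad a=\frac{qb+81v_1+486\Omega v_0+513\Omega-19}{27}.
\end{equation}
Finally $\kappa_o=1/4$ at $\eta=0$, and so
\begin{equation}\label{Nexp}
N=\cosh^2\pi\sigma+4\pi^2\omega^2+\frac{\pi\sinh2\pi\sigma}{2\sigma}\,(a\eta+b\omega^2)+O\big((\eta+\omega^2)^2\big)
\end{equation}
as $\eta,\omega\to0$, uniformly for bounded $\lambda$ and $\Omega$. The poles of $a$ and $b$ are cancelled by zeros of $\sinh2\pi\sigma$. The formula extends to the excluded values of $\sigma$ by continuity.

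The first term is the P\"oschl-Teller result. For $q>0$ it is positive, so Eqs.~(\ref{RT}) and (\ref{Nexp}) give both $R$ and $T$ with \emph{relative} error $O((\eta+\omega^2)^2)$, even when $R$ is exponentially small. As a check, take $\lambda=\Omega=0$. Then $N\approx36\pi^2\omega^2$ and $\kappa_e\kappa_c\approx\eta/27$, so $R/T\approx4\eta/3$ at zero frequency. This agrees with the known value $T=4r_e^2r_c^2/(r_e^2+r_c^2)^2$ \cite{Brady}.

\section{The Reflection and Total Transmission}

We shall use the Liouville-Green estimate (\cite{Olver}, Ch.~6) in the following form. Consider $w_{SS}+(k^2-U)w=0$, with $k$ large, along a path on which ${\rm Im}\,S$ does not increase and $\int|U\,dS|$ is bounded. Then the transfer matrix of $(w,w_S/k)$ equals that for $U=0$, up to an error $O(k^{-1})|e^{ik\Delta S}|$. In particular, a solution that starts as $e^{ikS}$ keeps this form with relative error $O(k^{-1})$. If ${\rm Im}\,S$ is constant, the same holds for $e^{-ikS}$.

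\subsection{The ordering of the modes at low frequency}

Let $0<\eta\le0.01$, and fix $\omega$ and $l$. By Eq.~(\ref{RT}), $R$ increases with $N$. We control $N$ by locating its zeros in the complex $\Omega$ plane.

By analytic continuation, $N$ is a positive constant times $\beta(\Omega)\overline{\beta(\bar\Omega)}$. Suppose that $\beta(\Omega)=0$. Then $\chi=e^{-i\omega x}c_+/r$ is holomorphic at both horizons, and hence in the whole disc $|\zeta|<3$. It satisfies
\begin{equation}\label{chi}
(f\chi')'+\frac{2f}{r}\chi'+2i\omega\left(\chi'+\frac\chi r\right)-\frac{\lambda}{r^2}\chi=\Omega\chi .
\end{equation}
On $C$ we use the product $\langle u,v\rangle=\int u\bar v\,d\vartheta/2\pi$, for which $D=\zeta\,d/d\zeta$ is symmetric. Normalize $\|\chi\|=1$ and put $X=\|D\chi\|$. By Eq.~(\ref{g}), $(f\chi')'=-(D+1)(gD\chi)$. The product of Eq.~(\ref{chi}) with $\chi$ is then
\begin{equation}\label{form}
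\Omega=-\langle gD\chi,D\chi\rangle-\langle \tilde gD\chi,\chi\rangle+2i\omega\langle\zeta^{-1}D\chi+r^{-1}\chi,\chi\rangle-\lambda\langle r^{-2}\chi,\chi\rangle,
\end{equation}
where
\begin{equation}
\tilde g=\left(1+\frac{2\zeta}{r}\right)g=\frac19+\frac{4\zeta}{9r^2}-\frac{\eta\, r(1+\zeta)}{9\zeta^2}.
\end{equation}

Let $\chi_2$ be the part of the Taylor series of $\chi$ of degree at least two. Then $\langle D\chi,\chi\rangle\ge2\|\chi_2\|^2$. The function $\zeta r^{-2}D\chi$ contains only such degrees, and $|r|\geq2$ on $C$, so
\begin{equation}
\left|\left\langle\frac{4\zeta}{9r^2}D\chi,\chi\right\rangle\right|\le\frac19X\|\chi_2\|\le\frac{X^2}{72}+\frac19\langle D\chi,\chi\rangle .
\end{equation}
The last term of $\tilde g$ has modulus at most $8\eta/9$. By (\ref{circle}) we also have ${\rm Re}\,g-1/72>1/14$. The real part of Eq.~(\ref{form}) now gives
\begin{equation}\label{Omc}
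{\rm Re}\,\Omega\le-\frac{X^2}{14}+\left(2\omega+\frac{8\eta}9\right)X+\frac\omega4-\frac\lambda{16}\le\Omega_c,\qquad
\Omega_c=14\left(\omega+\frac\eta2\right)^2+\frac\omega4-\frac{\lambda}{16}.
\end{equation}
So every zero $z_j$ of $N$ has ${\rm Re}\,z_j\le\Omega_c$.

Gronwall's inequality on $C$, applied to $(\Psi,\Psi_x/\sqrt{1+|\Omega|})$, shows that $N$ has order at most $1/2$ in $\Omega$. Moreover $N$ is not constant. Indeed, $dr/\sqrt f=d\vartheta/\sqrt g$ has positive real part on $C$. The Liouville-Green estimate with $k=\sqrt\Omega$ then gives $|{\rm tr}\,\mathcal M|\sim\exp(\sqrt\Omega\,{\rm Re}\int d\vartheta/\sqrt g)$ as $\Omega\to+\infty$.

By Hadamard's theorem, $N$ is a constant times a nonempty convergent product of linear factors, one for each $z_j$. For real $\Omega<\tilde\Omega$ we have $|\tilde\Omega-z_j|>|\Omega-z_j|$ exactly when $(\Omega+\tilde\Omega)/2>{\rm Re}\,z_j$. Since $N\geq0$ on the real axis,
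\begin{equation}
R(\Omega)<R(\tilde\Omega)\qquad\text{whenever}\quad\Omega<\tilde\Omega\quad\text{and}\quad\Omega+\tilde\Omega>2\Omega_c .
\end{equation}

For $l\ge1$ and $\omega\le\sqrt\lambda/18$ we have $\Omega_c<0$; the worst case is $\lambda=2$, where $\Omega_c<0.118-0.125$. For $l=0$ and $\omega\le1/25$ we have $\Omega_c<0.039<3\Lambda/8<\Omega_1/2$. This proves the following. \emph{For $0.11\le\Lambda<1/9$ and every brane separation $y_1$,}
\begin{equation}\label{range}
R_0<R_1<R_2<\cdots\qquad\text{if}\quad
\omega\le\begin{cases}1/25,& l=0,\\ \sqrt{l(l+1)}/18,& l\ge1.\end{cases}
\end{equation}
\emph{At any other frequency the ordering holds among all modes with $\Omega_n\ge\Omega_c$.}

\subsection{The complex action}

From now on $\Lambda\in(0,1/9)$ and $l$ are arbitrary and fixed. Let $r_m\in(r_e,r_c)$ be the point where $f$ is largest on $r>0$. We consider heavy modes above the barrier,
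\begin{equation}
\Omega=\mu\omega^2,\qquad 0<\mu<\mu_m=1/f(r_m),\qquad p=\sqrt{1-\mu f},
\end{equation}
with $p>0$ for $r>0$.

The turning points are the roots of $rp^2=\mu H^2r^3+(1-\mu)r+2\mu$. None is positive. Since $f$ increases from $-\infty$ to $+\infty$ on $r<0$, there is exactly one negative root $r_1$, which is simple and lies in $(r_o,0)$. The other two are $r_t$ and $\bar r_t$, with ${\rm Im}\,r_t>0$ and ${\rm Re}\,r_t=-r_1/2>0$. We define
\begin{equation}\label{Z}
Z(\mu)=\int_0^{r_t}\frac{p\,dr}{f},\qquad J(\mu)=\int_{r_1}^0\frac{|p|\,dr}{f},
\end{equation}
where the first integral runs along the straight segment.

Let $\Gamma$ be the path that runs from $0$ along the positive axis, around a large upper semicircle, and back to $0$ along the negative axis. It passes above $r_e$, $r_c$, $r_o$ and $r_1$. It contracts to the segment $[0,r_t]$ traversed twice, with opposite signs of $p$, so $\int_\Gamma p\,dr/f=2Z$. Along $\Gamma$ we have $p=-|p|$ for $r<r_1$ and $p=i|p|$ on $(r_1,0)$.

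The imaginary part of this integral has three sources. The poles give $-h_e+h_c+h_o=2h_o$. The semicircle gives $-\pi\sqrt\mu/H$, because $p/f=-\sqrt\mu/(Hr)+\cdots$ has real Laurent coefficients at infinity. The last interval gives $J$. Thus
\begin{equation}\label{ImZ}
2\,{\rm Im}\,Z=\frac\pi{\kappa_o}-\frac{\pi\sqrt\mu}{H}+J,\qquad 0<J\le\frac{\mu|r_1|}2 ,
\end{equation}
where the bound follows from $\sqrt{\mu f-1}\le\mu f/2$.

Since $f(r_t)=1/\mu$, on the segment $r=\tau r_t$, $0<\tau<1$, we have
\begin{equation}\label{seg}
f=1-\tau^2+\frac{\tau^2}\mu-\frac2{r_t}\left(\frac1\tau-\tau^2\right).
\end{equation}
So ${\rm Im}f>0$ there, and $p$ lies in the open fourth quadrant. Also $p/f=\sqrt{1/f}\,\sqrt{1/f-\mu}$ is a product of two numbers in that quadrant, and so lies in the lower half plane. As $r_t$ is in the first quadrant, we obtain
\begin{equation}\label{signs}
{\rm Im}\,\frac{Z}{r_t}<0,\qquad {\rm Im}\,\frac{dZ}{d\mu}=-\frac12\,{\rm Im}\int_0^1\frac{r_t\,d\tau}{p}<0 .
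\end{equation}

As $\mu\to0$, Eq.~(\ref{ImZ}) gives ${\rm Im}\,Z\to h_o>0$. As $\mu\to\mu_m$, we have $r_t\to r_m$. The path in (\ref{Z}) can then be deformed to $[0,r_m]$ indented above $r_e$, and ${\rm Im}\,Z\to-h_e<0$. Together with (\ref{signs}) this shows that \emph{${\rm Im}\,Z$ decreases strictly and vanishes at exactly one point $\mu_*\in(0,\mu_m)$, and that $Z_*=Z(\mu_*)$ is positive.} The positivity follows from ${\rm Im}(Z_*/r_t)=-Z_*\,{\rm Im}\,r_t/|r_t|^2<0$.

\subsection{The reflected wave at high frequency}

Let $\omega\to\infty$ with $\mu$ in a compact subset of $(0,\mu_m)$. All estimates below are uniform on that subset. The coefficient $\beta$ is smaller than the Liouville-Green error between the horizons, so it cannot be read off there. Instead we take an auxiliary solution $u=Pe_++Qe_-$ and use the exact consequence of Eq.~(\ref{ab}),
\begin{equation}\label{identity}
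\frac\beta\alpha=\frac QP+\frac{W(c_+,u)}{2i\omega\alpha P}.
\end{equation}
For a suitable $u$, every quantity on the right can be found with small relative error.

Put $S=x+\int_{r_e}^r(p-1)\,dr/f$, so that $dS=p\,dx$. Then $w=p^{1/2}\Psi$ obeys
\begin{equation}\label{LG}
w_{SS}+(\omega^2-U)w=0,\qquad U=\frac f{p^2}\left(\frac{f'}r+\frac\lambda{r^2}\right)+p^{-1/2}(p^{1/2})_{SS}.
\end{equation}
The function $U$ does not depend on $\omega$, and $U\,dS=O(1)\,dr$ at each zero of $f$. Let $S_0$ be the value of $S$ at the start of $\Gamma$, and $S_1$ its value when $\Gamma$ reaches $r_1$. Then
\begin{equation}\label{S01}
{\rm Im}\,S_0=h_e,\qquad S_1-S_0+iJ=2Z .
\end{equation}
Below, $\simeq$ means equality with relative error $O(\omega^{-1})$. For solutions it applies also to the first derivative, at a fixed distance from $0$ and $r_1$.

\emph{The positive axis.} ${\rm Im}\,S$ is constant on each interval between the points $0$, $r_e$, $r_c$ and $\infty$. So $e_\pm\simeq p^{-1/2}e^{\pm i\omega S}$ on both sides of $r_e$. Likewise $c_+$ is approximated by one constant multiple of $p^{-1/2}e^{i\omega S}$ on both sides of $r_c$. The Wronskian with $e_-$ identifies the constant, and $c_+\simeq\alpha p^{-1/2}e^{i\omega S}$.

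\emph{The semicircle.} For a large fixed radius, $dS\approx-i(\sqrt\mu/H)\,d(\arg r)$. Hence ${\rm Im}\,S$ decreases, and the approximation of $c_+$ stays valid along $\Gamma$ as far as $r_o$. On the negative axis define $\tilde S=\int_{r_1}^r|p|\,dr/f$, passing above $r_o$. The semicircle turns $p$ into $e^{i\pi}|p|$, so
\begin{equation}
c_+\simeq-i\alpha|p|^{-1/2}e^{i\omega(S_1-\tilde S)}\qquad\text{to the left of } r_o .
\end{equation}
We choose for $u$ the Frobenius solution at $r_o$ that is asymptotic there to $e^{i\omega\tilde S}$. Then $u\simeq|p|^{-1/2}e^{i\omega\tilde S}$ on both sides of $r_o$, and
\begin{equation}\label{Wcu}
W(c_+,u)\simeq2\omega\alpha\,e^{i\omega S_1}.
\end{equation}

\emph{The real turning point.} The Airy connection formula at the simple turning point $r_1$ (\cite{Olver}, Ch.~11) carries a traveling wave into the growing exponential with relative error $O(\omega^{-1})$. Here it reads
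\begin{equation}\label{airy}
u\simeq e^{i\pi/4}|p|^{-1/2}e^{\omega J-\omega s},\qquad s=\int_r^0\frac{|p|\,dr}f,\qquad r_1<r<0 .
\end{equation}

\emph{The singularity.} Near $r=0$ we have $s=\frac13\sqrt{2\mu}\,(-r)^{3/2}[1+O(r)]$, and the upper half plane corresponds to $-3\pi/2\le\arg s\le0$. The two terms of $U$ behave as $4/(9s^2)$ and $-7/(36s^2)$, with relative corrections $O(r)=O(s^{2/3})$. With $z=\omega s$, Eq.~(\ref{LG}) becomes
\begin{equation}\label{bessel}
w_{zz}=\left[1-\frac1{4z^2}+O\big(\omega^{-2/3}|z|^{-4/3}\big)\right]w,\qquad|z|\le\omega s_0,
\end{equation}
for a small fixed $s_0$. Without the last term, one solution is $\mathcal K(z)=\sqrt{2z/\pi}\,K_0(z)$, which behaves as $e^{-z}$ for large positive $z$. By (\ref{airy}), $|p|^{1/2}u\simeq e^{i\pi/4+\omega J}\mathcal K$ at $z=\omega s_0$.

We integrate Eq.~(\ref{bessel}) from $z=\omega s_0$ down to $z=1$, around the unit circle to $\arg z=-3\pi/2$, and out along that ray to $|z|=\omega s_0$. The last term of (\ref{bessel}) has absolute integral $O(\omega^{-2/3})$ on this path. On the first piece $\mathcal K$ is the growing solution. The second piece is a fixed arc. On the third piece ${\rm Re}\,z=0$, and all unperturbed solutions are bounded. The Volterra kernel, weighted by $e^{z}$, is therefore bounded on each piece. Gronwall's inequality shows that the continued solution is $e^{i\pi/4+\omega J}[\mathcal K+O(\omega^{-2/3}e^{-{\rm Re}\,z})]$, and likewise for its $z$ derivative.

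On the final ray $r>0$ and $z=e^{-3\pi i/2}\omega d$, where $d=S_0-S>0$. The continuation formula for $K_0$ gives
\begin{equation}
K_0(z)=\frac{i\pi}2\left[2H_0^{(1)}(\omega d)+H_0^{(2)}(\omega d)\right],\qquad
\mathcal K=e^{-i\omega d}-2ie^{i\omega d}+O\big((\omega d)^{-1}\big).
\end{equation}
The factor $|p|^{-1/2}$ has become $e^{-i\pi/4}p^{-1/2}$. Comparing with $e_\pm$ at $d=s_0$, we find
\begin{equation}\label{PQ}
P=e^{\omega J-i\omega S_0}\left[1+O(\omega^{-2/3})\right],\qquad Q=-2i\,e^{\omega J+i\omega S_0}\left[1+O(\omega^{-2/3})\right].
\end{equation}

We insert (\ref{S01}), (\ref{Wcu}) and (\ref{PQ}) into Eq.~(\ref{identity}). \emph{For every $\Lambda\in(0,1/9)$ and every $l$, uniformly for $\mu=\Omega/\omega^2$ in compact subsets of $(0,\mu_m)$,}
\begin{equation}\label{main}
\frac\beta\alpha=-i\,e^{2i\omega S_0}F,\qquad R=e^{-2\pi\omega/\kappa_e}|F|^2,\qquad
F=2+e^{2i\omega Z}+O\Big(\omega^{-2/3}\big(1+|e^{2i\omega Z}|\big)\Big).
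\end{equation}

The first term of $F$ is the reflection from the singularity. Its coefficient agrees with the one found in \cite{Chakravarty} for a massless scalar on the Schwarzschild black hole. The second term is the over-barrier reflection \cite{Pokrovskii} from $r_t$. The first dominates for $\mu<\mu_*$, where $R\sim4e^{-2\pi\omega/\kappa_e}$ independently of the mass, and the second dominates for $\mu>\mu_*$. The estimate remains valid at the crossover, where they interfere.

\subsection{The total transmission}

By (\ref{signs}) and $Z_*>0$, the derivative of $\arg Z$ at $\mu_*$ is nonzero. For $\mu$ near $\mu_*$, the map $(\omega,\mu)\mapsto\xi=\omega Z(\mu)$ is therefore a homeomorphism onto an open sector around the positive real axis. So $F$ is a continuous function of $\xi$ in that sector.

The function $2+e^{2i\xi}$ has simple zeros at $\xi_k=(k+\frac12)\pi-\frac i2\ln2$, and these lie in the sector for large integers $k$. Consider the circle $|\xi-\xi_k|=ck^{-2/3}$. On it $|2+e^{2i\xi}|\ge2ck^{-2/3}$, while the error in (\ref{main}) is at most $c'k^{-2/3}$ with $c'$ independent of $c$. We take $c>c'$. Then $F$ has winding number one on the circle, and it must vanish inside.

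This proves our main result. \emph{For every $\Lambda\in(0,1/9)$, every $l$ and every sufficiently large integer $k$, there are real positive $\omega^{(k)}$ and $\Omega^{(k)}$ at which $R=0$ and $T=1$ exactly. They satisfy}
\begin{equation}\label{zeros}
\omega Z\!\left(\frac\Omega{\omega^2}\right)=\left(k+\frac12\right)\pi-\frac i2\ln2+O(k^{-2/3}).
\end{equation}
In particular $\omega^{(k)}=k\pi/Z_*+O(1)$ and $\Omega^{(k)}/(\omega^{(k)})^2\to\mu_*$. Conversely, Eq.~(\ref{main}) shows that every zero of $R$ with large $\omega$, and with $\mu$ in a fixed compact subset of $(0,\mu_m)$, satisfies (\ref{zeros}) for some $k$.

By Eq.~(\ref{tower}), the $n$th mode has $\Omega_n=\Omega^{(k)}$ when $y_1=n\pi/\sqrt{\Omega^{(k)}-3\Lambda/4}$. Since $\Omega^{(k)}\to\infty$, \emph{the brane separations that admit an exactly reflectionless mode are dense in $(0,\infty)$.}

The ordering fails even without tuning $y_1$ in this way. Put $y_*=Z_*/\sqrt{\mu_*}$ and take $\omega=\sqrt{\Omega_n/\mu_*}$ with $n\to\infty$. The mode $n$ has $\mu=\mu_*$ and $2\omega Z=2\pi ny_*/y_1+o(1)$. At the same frequency the mode $\lfloor n/2\rfloor$ has $\mu\to\mu_*/4$, where ${\rm Im}\,Z>0$. Equation (\ref{main}) gives
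\begin{equation}\label{ratio}
\frac{R_n}{R_{\lfloor n/2\rfloor}}=\frac54+\cos\frac{2\pi ny_*}{y_1}+o(1).
\end{equation}
If $y_*/y_1$ is not an integer, the lower limit of the cosine is at most $-1/2$. \emph{For every such $y_1$ there are infinitely many $n$ for which $R_n<R_{\lfloor n/2\rfloor}$ at some frequency.}

This covers the model of \cite{Liu07}. For $\Lambda=0.11$, Eq.~(\ref{ImZ}) gives $\mu_*>H^2/\kappa_o^2>0.59$. At $\mu=1$ we have $|r_1|=(2/H^2)^{1/3}<3.8$, so $2\,{\rm Im}\,Z<12.7-16.4+1.9<0$ and $\mu_*<1$. At $\mu_*$ it follows that $|r_1|>2$ and $|r_t|^2=2/(H^2|r_1|)<5.3^2$. Also $|r_t|^2-r_1^2=(1-\mu_*)/(\mu_*H^2)>0$, so $\arg r_t>\pi/3$. Equation (\ref{seg}) then gives $|f|\ge\sqrt3/2$ and $|p/f|<1.6$ on the segment. Hence $Z_*<8.5$ and $0<y_*<12<10^{3/2}=y_1$.

\section{Conclusion}

We have studied the reflection and transmission of scalar modes in the 5D SdS black string space without replacing the potential. The results are as follows.

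1. Near the Nariai limit, $R$ and $T$ are given exactly by Eq.~(\ref{RT}), where $N$ has a Taylor series that converges at every frequency. Equation (\ref{Nexp}) gives its first terms beyond the P\"oschl-Teller approximation for any mass and angular momentum. At the parameters of \cite{Liu07}, Eq.~(\ref{tiny}) shows that the square barrier overestimates $R$ by more than ninety orders of magnitude.

2. The ordering reported in \cite{Liu07} for the lowest modes holds for the whole tower, for every $l$ and every brane separation, when $0.11\le\Lambda<1/9$ and the frequency lies in the range (\ref{range}). That range is sufficient, and we do not claim it is sharp. In particular, we have not determined the ordering of the lowest modes at $\omega=l=1$.

3. For heavy modes at high frequency, the waves reflected from the singularity and from a complex turning point interfere according to Eq.~(\ref{main}). They cancel exactly at the infinite sequence of real frequencies and masses (\ref{zeros}), for every nonextremal SdS black hole and every $l$. The interference also reverses the ordering for infinitely many modes, as Eq.~(\ref{ratio}) shows. These effects occur where $R$ is already exponentially small, and our estimates do not locate the first zero of the sequence.

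\end{document}
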